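\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cx}{\mathcal{X}}
\newcommand{\Cl}{\mathcal{L}}
\newcommand{\Cf}{\mathcal{F}}
\newcommand{\Cr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On log places of Calabi--Yau pairs and valuative independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a Calabi--Yau pair with $X$ of klt type. We prove that the sections of an ample line bundle have a basis which diagonalizes all lc places together with any finite set of divisors whose log discrepancies add up to less than $1$. This also holds when $-(K_X+B)$ is nef, and there is a local version. More generally, the Rees module of a set of log places has projective dimension at most the sum of their log discrepancies. Both bounds are sharp.
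\end{abstract}

\maketitle
\tableofcontents

The ground field is $\mathbb{C}$, and all boundaries have rational coefficients.

\section{Introduction}

A Calabi--Yau pair is a projective lc pair $(X,B)$ with $K_X+B\sim_{\mathbb{Q}}0$. We write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$. We call $E$ a log place if $A_{X,B}(E)<1$, and an lc place if $A_{X,B}(E)=0$. A basis $(s_\alpha)$ of $H^0(X,L)$ \emph{diagonalizes} $E$ if
$$\ord_E\Big(\sum c_\alpha s_\alpha\Big)=\min\{\ord_E(s_\alpha)\mid c_\alpha\neq 0\}\quad\text{for all }c_\alpha\in\mathbb{C}.$$
Any two divisors are diagonalized by a common basis. For three divisors this usually fails.

\begin{thm}\label{global}
Let $(X,B)$ be a projective lc pair such that $X$ is of klt type and $-(K_X+B)$ is nef. Let $L$ be an ample Cartier divisor, and let $E_1,\dots,E_k$ be prime divisors over $X$ with
$$A_{X,B}(E_1)+\dots+A_{X,B}(E_k)<1.$$
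Then $H^0(X,L)$ has a basis which diagonalizes $E_1,\dots,E_k$ and every lc place of $(X,B)$.
\end{thm}

Jiao \cite{Jia24} proved that the discrepancies of log places of klt Calabi--Yau varieties of fixed dimension lie in a finite set. This is now also a consequence of the index theorem \cite[Theorem 1.2]{OAI26a}. Theorem \ref{global} shows that these discrepancies control how the log places sit relative to each other.

For lc places, the existence of a common diagonalizing basis is called valuative independence. It was proved for cluster theta functions by Cheung, Magee, Mandel and Muller \cite{CMMM25}, and for Calabi--Yau pairs and degenerations by Blum and Liu \cite{BL26}. Li \cite{Li26} applies it to the metric SYZ conjecture. The work of Blum and Liu is the closest to ours, and it does not require $X$ to be of klt type. What is new in Theorem \ref{global} is that divisors of positive log discrepancy are allowed. In particular it has content for klt pairs, which have no lc places.

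In the local version we use the ideals $\fa_\lambda(E)=\{g\in\Co_X\mid \ord_E(g)\geq\lambda\}$.

\begin{thm}\label{local}
Let $(X,B)$ be an lc pair with $X$ of klt type, and let $E_1,\dots,E_k$ be prime divisors over $X$ with $\sum A_{X,B}(E_j)<1$. Let $E$ run over $E_1,\dots,E_k$ and all lc places of $(X,B)$, and let $\lambda$ run over $\mathbb{N}$. Then the ideals $\fa_\lambda(E)$ generate a distributive lattice under sum and intersection.
\end{thm}

The next statement complements the results of Ambro \cite{Amb03} on unions and intersections of lc centers, and those of Koll\'ar \cite{Kol14} on log centers of small log discrepancy.

\begin{cor}\label{centers}
In Theorem \ref{local}, let $Z_j$ be the center of $E_j$, and let $Z=\bigcup Z_j$ with its reduced structure. Then the complex
$$0\to\Co_Z\to\bigoplus_i\Co_{Z_i}\to\bigoplus_{i<j}\Co_{Z_i\cap Z_j}\to\dots\to\Co_{Z_1\cap\dots\cap Z_k}\to0$$
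is exact, where the intersections are scheme-theoretic.
\end{cor}

\begin{cor}\label{mld}
Let $x$ be a closed point of a klt pair $(X,B)$, and let $E$ be a divisor with center $x$ and $A_{X,B}(E)\leq1$. Let $(X,B^+)$ be an lc pair with $B^+\geq B$ and $x\in\Supp(B^+-B)$. Then for each $\mu$ the space $\Co_{X,x}/\fa_\mu(E)$ has a basis with the following property. If $F=E$ or $F$ is an lc place of $(X,B^+)$, then the image of every $\fa_\lambda(F)$ is spanned by part of the basis.
\end{cor}

The question behind this paper is the local counterpart of Jiao's theorem, namely Shokurov's ACC conjecture for minimal log discrepancies in $[0,1]$. \emph{We do not prove that conjecture.} One difficulty in approaching it through complements is that a divisor computing the minimal log discrepancy need not be an lc place of any complement, see Example \ref{nonspecial}. Corollary \ref{mld} shows that such a divisor can still be diagonalized together with all lc places of the complement.

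Theorem \ref{global} is the first case of a general inequality. Put $S=\mathbb{C}[t_1,\dots,t_k]$, and define the Rees module
$$M(L)=\bigoplus_{\lambda\in\mathbb{Z}^k}\{s\in H^0(X,L)\mid \ord_{E_j}(s)\geq\lambda_j\text{ for all }j\}\,t^{-\lambda}.$$
It is a free $S$-module exactly when $E_1,\dots,E_k$ have a common diagonalizing basis.

\begin{thm}\label{pd}
Let $(X,B)$ and $L$ be as in Theorem \ref{global}, and let $E_1,\dots,E_k$ be distinct log places of $(X,B)$. Then
$$\pd_S M(L)\leq A_{X,B}(E_1)+\dots+A_{X,B}(E_k).$$
\end{thm}

The bound does not involve $k$, $L$ or $\dim X$. For each positive integer $r$ there is a Calabi--Yau pair for which both sides equal $r$, see Example \ref{sharp}.

\medskip
\noindent\textbf{Sketch of the proof}. We degenerate $X$ along all the $E_j$ at once and obtain $\Cx\to\mathbb{A}^k$. The Rees algebra that defines $\Cx$ is finitely generated, because each $E_j$ has positive coefficient on a crepant model. A computation with torus invariant valuations shows that $\Cx$ carries a klt boundary in which the Cartier divisor $(t_j=0)$ has coefficient close to $1-A_{X,B}(E_j)$. Along any subvariety, the coefficients of the Cartier divisors containing it add up to at most its codimension. So the central fiber has codimension at least $k-\sum A_{X,B}(E_j)$. The Cohen--Macaulay property and Kawamata--Viehweg vanishing turn this estimate into the vanishing of Koszul homology of $M(L)$.

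The dictionary between filtrations and equivariant modules is due to Klyachko \cite{Kly90}. Higher rank degenerations are used for lc places in \cite{BL26}. The idea of applying the bound on sums of coefficients to a Cox-type ring comes from \cite{BMSZ18}.

\section{Preliminaries}

\subsection{Notation and standard results}
We follow \cite{KM98}, and $\mathbb{N}$ contains $0$. A divisor over $X$ may be a divisor on $X$. A quasi-projective variety $X$ is of klt type if $(X,\Delta_0)$ is klt for some $\Delta_0\geq0$. We use the following results.

\begin{thm}\label{facts}
Let $(Y,\Delta)$ be a quasi-projective klt pair.
\begin{enumerate}
\item \cite[Corollary 1.4.3]{BCHM10} Any finite, possibly empty, set of exceptional log places is the set of exceptional divisors of a projective birational morphism $Y'\to Y$ with $Y'$ $\mathbb{Q}$-factorial.
\item \cite[Corollary 1.1.9]{BCHM10} Suppose $Y$ is projective over an affine variety. Let $H\geq0$ be an ample $\mathbb{Q}$-divisor, and let $G_1,\dots,G_l\geq0$ be such that each $(Y,H+G_i)$ is klt. Then the $\mathbb{N}^l$-graded section ring of the divisors $K_Y+H+G_i$ is finitely generated.
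\item \cite[Corollary 5.25]{KM98} If $N$ is a $\mathbb{Q}$-Cartier Weil divisor, then $\Co_Y(N)$ is Cohen--Macaulay.
\item \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87} If in addition $Y$ is projective over an affine variety and $N-(K_Y+\Delta)$ is ample, then $H^p(Y,\Co_Y(N))=0$ for $p>0$.
\item \cite[Theorem 18.22]{K+92} If $Y$ is $\mathbb{Q}$-factorial, then the coefficients of the components of $\Delta$ through a closed point add up to at most $\dim Y$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{codim}
Let $(Y,\Delta+\sum b_jD_j)$ be a quasi-projective klt pair, where $\Delta\geq0$, $b_j\geq0$, and the $D_j$ are effective Cartier divisors. If a subvariety $Z$ lies on every $D_j$, then $\sum b_j\leq\operatorname{codim}_YZ$.
\end{lemma}
\begin{proof}
After cutting by $\dim Z$ general hyperplanes, we may assume that $Z$ is a closed point. Pass to a small $\mathbb{Q}$-factorialization. The pullback of each $D_j$ contains the whole fiber over $Z$. Now apply Theorem \ref{facts}(5) at a point of this fiber.
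\end{proof}

\subsection{Invariant valuations}
For a rational $q$-canonical form $\eta$ on $X$ and a divisor $F$ over $X$, put $A_\eta(F)=1+\frac1q\ord_F(\eta)$. If $\frac1q\Div(\eta)+\Delta=D$ with $D$ $\mathbb{Q}$-Cartier, then
\begin{equation}\label{form}
A_{X,\Delta}(F)=A_\eta(F)-\ord_F(D).
\end{equation}
Let $T=\mathbb{G}_m^k$ with coordinates $t_1,\dots,t_k$, and put
$$\tilde\eta=\eta\otimes\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\Big)^{\otimes q}.$$
The next computation is well known. A one-variable version appears in \cite{OAI26b}.

\begin{lemma}\label{gauss}
Let $P$ be a $T$-invariant prime divisor over $X\times T$, and put $\xi_j=\ord_P(t_j)$. Then $\ord_P$ restricts to $c\cdot\ord_F$ on $\mathbb{C}(X)$, for some $c\in\mathbb{N}$ and some divisor $F$ over $X$. Moreover $(c,\xi)\neq0$ and $A_{\tilde\eta}(P)=c\,A_\eta(F)$.
\end{lemma}
\begin{proof}
A divisorial valuation restricts to a multiple, possibly zero, of a divisorial valuation on a subfield. Each term of a Laurent polynomial $\sum g_\mu t^\mu$ with $g_\mu\in\mathbb{C}(X)$ is a linear combination of $T$-translates of the polynomial. So invariance gives
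$$\ord_P\Big(\sum g_\mu t^\mu\Big)=\min_\mu\big(c\ord_F(g_\mu)+\langle\xi,\mu\rangle\big).$$
In particular $(c,\xi)\neq0$.

Suppose $c>0$. Take a smooth model $X'$ containing $F$, and shrink it around the generic point of $F$ so that $F=(y=0)$. The formula shows that $P$ is monomial in $y,t_1,\dots,t_k$. Hence it is an lc place of the snc pair formed by $X'\times(\mathbb{P}^1)^k$, the divisor $(y=0)$ and the toric boundary. The form $\tilde\eta$ equals $y^{qA_\eta(F)}$ times a generator of the $q$-th log canonical sheaf of this pair. Therefore $A_{\tilde\eta}(P)=cA_\eta(F)$. If $c=0$, the same argument applies over the generic point of $X$, with no variable $y$.
\end{proof}

\subsection{Families of subspaces}
A set of subspaces of a vector space $V$ is \emph{split} if $V$ has a basis such that each of the subspaces is spanned by part of it. When $\dim V<\infty$, a finite set of subspaces is split if and only if it generates a distributive lattice \cite[Chapter 1, Proposition 7.1]{PP05}.

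\begin{lemma}\label{finite}
Let $\mathcal{W}$ be a set of subspaces of a finite dimensional space $V$. If every finite subset of $\mathcal{W}$ is split, then $\mathcal{W}$ is split.
\end{lemma}
\begin{proof}
A split set has at most $2^{\dim V}$ members, so $\mathcal{W}$ is finite.
\end{proof}

\subsection{Examples}
\begin{exa}\label{sharp}
Let $r\geq1$ and $k=r+2$. Take distinct lines $E_j=(\ell_j=0)$, $1\leq j\leq k$, through the origin of $\mathbb{A}^2\subset\mathbb{P}^2$, and let $H$ be the line at infinity. Then $(\mathbb{P}^2,H+\frac2k\sum E_j)$ is a Calabi--Yau pair, and the log discrepancies of the $E_j$ add up to $r$. We claim that $\pd_SM(mH)\geq r$ for $m\geq r$.

The Rees algebra of $\mathbb{C}[x,y]$ with respect to the $E_j$ is generated by the $t_j$ and the $u_j=\ell_j/t_j$. The $r$ independent linear relations $\sum_jc_{ij}\ell_j=0$ give relations $f_i=\sum_jc_{ij}t_ju_j$. The zero set of the $f_i$ in $\mathbb{A}^{2k}$ has dimension $k+2$, and its intersection with each $(t_j=0)$ has smaller dimension. So $f_1,\dots,f_r$ is a regular sequence, no $t_j$ is a zero divisor modulo it, and the Rees algebra is $S[u]/(f_1,\dots,f_r)$.

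The Koszul complex of the $f_i$ is an $S$-flat resolution of this algebra, and its differentials vanish modulo $(t_1,\dots,t_k)$. Hence $\Tor^S_r(-,\mathbb{C})$ is nonzero on the part of degree $r$ in $x,y$. This part is a direct summand of $M(mH)$, which proves the claim.

Thus equality holds in Theorem \ref{pd}. The case $r=1$ shows that Theorem \ref{global} fails when the sum equals $1$. Lowering the coefficients slightly and adding a small multiple of a general curve gives klt Calabi--Yau pairs. So the constant $1$ cannot be increased for klt pairs either.
\end{exa}

\begin{exa}
The nefness assumption cannot be dropped. The pair $(\mathbb{P}^1,[0]+[1]+[\infty])$ has three lc places, and they define three distinct lines in $H^0(\mathbb{P}^1,\Co(1))$.
\end{exa}

\begin{exa}\label{nonspecial}
The threefold $X=(x^4+y^4+z^4+u^3=0)$ is canonical. The weights $(1,1,1,2)$ and $(3,3,3,4)$ have irreducible initial forms, so they define divisors $E$ and $F$ over the origin. Both have log discrepancy $1$, and hence both compute the minimal log discrepancy. Comparing the weights gives $\ord_F\geq2\ord_E$ on $\Co_X$. If $A_{X,B^+}(E)=0$ with $B^+\geq0$, then $A_{X,B^+}(F)\leq-1$. So $E$ is not an lc place of any lc pair on $X$, but Corollary \ref{mld} applies to it.
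\end{exa}

\section{Degenerations along log places}

In this section $(X,B)$ is an lc pair with $X$ of klt type, and $E_1,\dots,E_k$ are distinct log places. We treat two cases together.
\begin{itemize}
\item[(G)] $X$ is projective, $-(K_X+B)$ is nef, and $L$ is an ample Cartier divisor.
\item[(L)] $X$ is affine and $L=0$.
\end{itemize}
Put $a_j=A_{X,B}(E_j)$, $r=\lfloor\sum a_j\rfloor$ and $M=M(L)$. For $I\subset\{1,\dots,k\}$ write $t_I=(t_j)_{j\in I}$. Our goal is the following vanishing.

\begin{prop}\label{tor}
$\Tor_i^S(M,S/(t_I))=0$ for every $I$ and every $i>r$.
\end{prop}

After moving $L$ in its linear equivalence class, we may assume that its support contains the center of no $E_j$. View $R_m=H^0(X,mL)$ as a subspace of $\mathbb{C}(X)$. The order of a section along $E_j$ is then its order as a rational function. Put
$$F^\lambda R_m=\{g\in R_m\mid\ord_{E_j}(g)\geq\lambda_j\text{ for all }j\},\qquad
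\Cr=\bigoplus_{m\in\mathbb{N},\ \lambda\in\mathbb{Z}^k}F^\lambda R_m\,t^{-\lambda}z^m.$$
Here $z$ is a variable recording the degree $m$. The part of degree one is $M$.

Fix a rational number $\delta>0$ such that
\begin{equation}\label{delta}
a_j+2\delta<1\ \text{ for all }j,\qquad \sum_j(a_j+2\delta)<r+1.
\end{equation}
In case (G), fix an integer $C\geq1$ with $\ord_{E_j}(g)\leq Cm$ for all $j,m$ and all nonzero $g\in R_m$. Such a $C$ exists, as one sees by taking degrees on a projective model containing the $E_j$. Then fix a rational number $s>0$ with $2sC<\delta$. In case (L), put $s=0$.

\begin{lemma}\label{perturb}
There is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_{\mathbb{Q}}sL$ such that $\alpha_j:=A_{X,\Delta}(E_j)<a_j+\delta$ for all $j$.
\end{lemma}
\begin{proof}
Let $(X,\Delta_0)$ be klt and put $B_\epsilon=(1-\epsilon)B+\epsilon\Delta_0$. For small rational $\epsilon>0$ this pair is klt, and $A_{X,B_\epsilon}(E_j)<a_j+\delta$. The divisor
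$$sL-(K_X+B_\epsilon)=\big(sL-\epsilon(K_X+\Delta_0)\big)-(1-\epsilon)(K_X+B)$$
is ample. In case (G) this holds for small $\epsilon$, and in case (L) it holds because $X$ is affine. We obtain $\Delta$ by adding to $B_\epsilon$ a general effective $\mathbb{Q}$-divisor in this class.
\end{proof}

\begin{lemma}\label{fg}
The algebra $\Cr$ is finitely generated.
\end{lemma}
\begin{proof}
By Theorem \ref{facts}(1) there is $f:Y\to X$, with $Y$ $\mathbb{Q}$-factorial, which extracts exactly those $E_j$ that are exceptional. Write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. Then $(Y,\Delta_Y)$ is klt, and $E_j$ has coefficient $1-\alpha_j>\delta$ in $\Delta_Y$. For $\lambda\in\mathbb{N}^k$ we have
$$F^\lambda R_m=H^0(Y,N_{m,\lambda}),\qquad N_{m,\lambda}=mf^*L-\sum\lambda_jE_j.$$
Replacing a negative $\lambda_j$ by $0$ does not change $F^\lambda R_m$. So $\Cr$ is generated by the $t_j$ and the pieces with $\lambda\in\mathbb{N}^k$.

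In case (G), the nonzero pieces among these are indexed by elements of the finitely generated monoid $\Lambda=\{(m,\lambda)\mid0\leq\lambda_j\leq Cm\}$. In case (L), $\Cr$ is a polynomial ring in $z$ over its part of degree zero, and we put $\Lambda=\{0\}\times\mathbb{N}^k$. In both cases it suffices to show that $\bigoplus_{\Lambda}H^0(Y,N_{m,\lambda})$ is finitely generated.

Choose finitely many nonzero generators $(m,\lambda)$ of $\Lambda$, taking the standard ones in case (L). For each of them put $\gamma=2s/m$ in case (G) and $\gamma=\delta$ in case (L). Then $\gamma\lambda_j\leq\delta$ and
$$\gamma N_{m,\lambda}\sim_{\mathbb{Q}}K_Y+\Big(\Delta_Y-\gamma\sum\lambda_jE_j\Big)+sf^*L.$$
The divisor in parentheses is effective.

The divisor $sf^*L$ is nef and big in case (G). In case (L) it is nef and big over $X$, since $f$ is birational. Hence $sf^*L\sim_{\mathbb{Q}}H+G$, where $H\geq0$ is ample, $G\geq0$, and $(Y,\Delta_Y+H+G)$ is klt.

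By Theorem \ref{facts}(2), the multigraded section ring of the chosen divisors $N_{m,\lambda}$ has a finitely generated Veronese subring of finite index. The section ring is a domain, it is integral over this subring, and the extension of fraction fields is finite. So it is finitely generated. It surjects onto $\bigoplus_{\Lambda}H^0(Y,N_{m,\lambda})$.
\end{proof}

Let $\Cx=\operatorname{Proj}\Cr$, taken with respect to the degree in $z$. It has a $T$-action and an equivariant morphism to $\mathbb{A}^k=\operatorname{Spec}S$. In case (G) this morphism is projective, and in case (L) the variety $\Cx$ is affine. Inverting the $t_j$ identifies the preimage of $T$ with $X\times T$.

Let $D_j=(t_j=0)\subset\Cx$. Let $\Cl$ and $\tilde\Delta$ be the closures in $\Cx$ of $L\times T$ and $\Delta\times T$. Finally, define valuations $w_j$ on $\mathbb{C}(X)(t,z)$ by
$$w_j\Big(\sum g_{\mu,m}t^\mu z^m\Big)=\min_{\mu,m}\big(\ord_{E_j}(g_{\mu,m})+\mu_j\big).$$

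\begin{lemma}\label{model}
The following hold.
\begin{enumerate}
\item $\Cx$ is normal, the $D_j$ are distinct prime Cartier divisors, and $\ord_{D_j}=w_j$ on $\mathbb{C}(\Cx)$.
\item If $a=gt^{-\lambda}z^m\in\Cr$ is nonzero and $m>0$, then $m\Cl=-\Div(gt^{-\lambda})$ on the open set $D_+(a)$. The divisor $\Cl$ is $\mathbb{Q}$-Cartier and ample.
\item $H^0(\Cx,\Co_\Cx(\Cl))=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ring $\Cr$ is the intersection of the normal ring $(\bigoplus R_mz^m)[t^{\pm1}]$ with the valuation rings of the $w_j$. So it is normal. Since $w_j(t_j)=1$ and $w_i(t_j)=0$ for $i\neq j$, we have
$$t_j\Cr=\{a\in\Cr\mid w_j(a)>0\}.$$
These are distinct prime ideals. None of them contains the irrelevant ideal, because for large $m$ some section of $mL$ does not vanish along the center of $E_j$. The localization of $\Cr$ at $t_j\Cr$ is a discrete valuation ring dominated by that of $w_j$, so the two rings are equal.

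(2) As a section on $X\times T$, the element $a$ has no zero on $D_+(a)$. If $D_j$ meets $D_+(a)$, then $a\notin t_j\Cr$, so $w_j(gt^{-\lambda})=0$. This proves the formula along every prime divisor of $D_+(a)$. The sets $D_+(a)$ cover $\Cx$. So for sufficiently divisible $m$, the divisor $m\Cl$ is Cartier and $\Co_\Cx(m\Cl)\cong\Co_\Cx(m)$.

(3) A section of $\Co_\Cx(\Cl)$ is an element of $R_1[t^{\pm1}]$ with no pole along any $D_j$. By (1), these are exactly the elements of $M$.
\end{proof}

Put $b_j=1-\alpha_j-\delta$. By \eqref{delta} and Lemma \ref{perturb},
\begin{equation}\label{b}
b_j>0\ \text{ for all }j,\qquad\sum_j(1-b_j)<r+1.
\end{equation}

\begin{thm}\label{klt}
The pair $(\Cx,\tilde\Delta+\sum b_jD_j)$ is klt, and $K_\Cx+\tilde\Delta+\sum b_jD_j\sim_{\mathbb{Q}}s\Cl$.
\end{thm}
\begin{proof}
Choose a rational $q$-canonical form $\eta$ on $X$ with $\frac1q\Div(\eta)+\Delta=sL$. Since $\ord_{E_j}(L)=0$, formula \eqref{form} gives $A_\eta(E_j)=\alpha_j$. By Lemmas \ref{gauss} and \ref{model}(1), we get $A_{\tilde\eta}(D_j)=\alpha_j$. Comparing coefficients on $X\times T$ and along the $D_j$, we obtain
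$$\tfrac1q\Div_\Cx(\tilde\eta)+\Theta=s\Cl,\qquad\text{where }\Theta=\tilde\Delta+\sum(1-\alpha_j)D_j.$$
The boundary in the statement is $\Theta'=\Theta-\delta\sum D_j$. The $D_j$ are principal, so $K_\Cx+\Theta'\sim_{\mathbb{Q}}s\Cl$. In particular $K_\Cx+\Theta'$ is $\mathbb{Q}$-Cartier.

The pair has a $T$-equivariant log resolution. It is therefore enough to show that $A_{\Cx,\Theta'}(P)>0$ for every $T$-invariant divisor $P$ over $\Cx$. Let $c,F,\xi$ be as in Lemma \ref{gauss}. We have $\xi_j\geq0$, because $t_j$ is regular on $\Cx$. Choose $a=gt^{-\lambda}z^m\in\Cr$ with $m>0$ such that $D_+(a)$ meets the center of $P$. By \eqref{form} and Lemmas \ref{gauss} and \ref{model}(2),
\begin{align*}
A_{\Cx,\Theta}(P)&=cA_\eta(F)-s\ord_P(\Cl)\\
&=cA_{X,\Delta}(F)+\frac{sc}{m}\ord_F\big(\Div(g)+mL\big)-\frac sm\langle\xi,\lambda\rangle.
\end{align*}
The middle term is nonnegative, since $g\in R_m$. In case (G) we have $\lambda_j\leq\ord_{E_j}(g)\leq Cm$, so $\frac sm\langle\xi,\lambda\rangle\leq\frac\delta2\sum\xi_j$. In case (L) the same inequality holds because $s=0$. Hence
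$$A_{\Cx,\Theta'}(P)=A_{\Cx,\Theta}(P)+\delta\sum\xi_j\geq cA_{X,\Delta}(F)+\frac\delta2\sum\xi_j.$$
The right hand side is positive, since $(X,\Delta)$ is klt and $(c,\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tor}]
Let $Z$ be an irreducible component of $\bigcap_{j\in I}D_j$. By Theorem \ref{klt}, Lemma \ref{codim} and \eqref{b},
$$\operatorname{codim}_\Cx Z\geq\sum_{j\in I}b_j>|I|-r-1.$$
The codimension is an integer, so it is at least $|I|-r$.

By Theorems \ref{klt} and \ref{facts}(3), the sheaf $\Cf=\Co_\Cx(\Cl)$ is Cohen--Macaulay, and its support is all of $\Cx$. So at each point of $\bigcap_{j\in I}D_j$, the ideal $(t_I)$ has depth at least $|I|-r$ on $\Cf$. Let $\mathcal{K}_\bullet$ be the Koszul complex of $t_I$ on $\Cf$. Its homology is supported on $\bigcap_{j\in I}D_j$. By depth sensitivity \cite[Theorem 1.6.17]{BH93}, its homology sheaves $\mathcal{H}_l$ vanish for $l>r$.

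Next, $H^p(\Cx,\Cf)=0$ for $p>0$. In case (L) this holds because $\Cx$ is affine. In case (G) it follows from Theorem \ref{facts}(4), because $\Cl-(K_\Cx+\Theta')\sim_{\mathbb{Q}}(1-s)\Cl$ is ample.

The terms of $\mathcal{K}_\bullet$ are direct sums of copies of $\Cf$. So Lemma \ref{model}(3) gives
$$\mathbb{H}^{-i}(\Cx,\mathcal{K}_\bullet)=H_i(t_I;M)=\Tor_i^S(M,S/(t_I)).$$
On the other hand, this hypercohomology group has a filtration whose graded pieces are subquotients of $H^p(\Cx,\mathcal{H}_{i+p})$ with $p\geq0$. All of these vanish when $i>r$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{pd}]
The module $M$ is finitely generated and graded over $S$. By Proposition \ref{tor} with $I=\{1,\dots,k\}$, we have $\Tor_i^S(M,\mathbb{C})=0$ for $i>r$. So its minimal graded free resolution has length at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
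We must show that the subspaces $\{s\mid\ord_E(s)\geq\lambda\}$ of $H^0(X,L)$ form a split set, where $E$ runs over the $E_j$ and the lc places. By Lemma \ref{finite} it suffices to treat finitely many lc places at a time. Adding them to the list $E_1,\dots,E_k$ does not change the sum of the log discrepancies. So we only need to diagonalize $E_1,\dots,E_k$, which we may assume to be distinct.

By Theorem \ref{pd}, the module $M$ is free. Choose a $\mathbb{Z}^k$-homogeneous basis $s_\alpha t^{-\lambda^{(\alpha)}}$. Looking at the graded piece of $M$ indexed by $\lambda$, we see that the $s_\alpha$ with $\lambda^{(\alpha)}\geq\lambda$ form a basis of $F^\lambda R_1$. Taking all entries of $\lambda$ very negative shows that the $s_\alpha$ form a basis of $H^0(X,L)$. Taking all entries except the $j$-th very negative shows that this basis diagonalizes $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
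We may assume that $X$ is affine. Each instance of the distributive law involves only finitely many divisors. As in the previous proof, it is therefore enough to consider distinct divisors $E_1,\dots,E_k$ whose log discrepancies add up to less than $1$. We are then in case (L) with $r=0$.

If $J\subset S$ is a monomial ideal, then $S/J$ has a finite filtration with quotients of the form $S/(t_I)$. So Proposition \ref{tor} gives
\begin{equation}\label{monomial}
\Tor_i^S(M,S/J)=0\quad\text{for all }i>0.
\end{equation}
Let $\fa(J)$ be the part of $JM$ of $t$-degree zero, that is,
$$\fa(J)=\sum_{t^\lambda\in J}\ \bigcap_{j}\fa_{\lambda_j}(E_j).$$
Clearly $\fa(J+J')=\fa(J)+\fa(J')$. By \eqref{monomial}, the sequence
$$0\to S/(J\cap J')\to S/J\oplus S/J'\to S/(J+J')\to0$$
stays exact after tensoring with $M$. Hence $\fa(J\cap J')=\fa(J)\cap\fa(J')$.

Thus $J\mapsto\fa(J)$ is a homomorphism from the distributive lattice of monomial ideals to the lattice of ideals of $\Co_X$. Its image is distributive, and it contains every $\fa_\lambda(E_j)=\fa((t_j^\lambda))$.
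\end{proof}

\begin{proof}[Proof of Corollary \ref{centers}]
We may assume that $X$ is affine. Repeating a center does not change the cohomology of the complex, so we may also assume that the $E_j$ are distinct. The complex
$$0\to S/(t_1\cdots t_k)\to\bigoplus_iS/(t_i)\to\bigoplus_{i<j}S/(t_i,t_j)\to\dots\to S/(t_1,\dots,t_k)\to0$$
is exact, because in each multidegree it is either zero or the augmented cochain complex of a simplex. By \eqref{monomial} it stays exact after tensoring with $M$. Since $\fa_1(E_j)$ is the ideal of $Z_j$, the part of $t$-degree zero is the complex in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mld}]
The divisor $B^+-B$ is effective and $\mathbb{Q}$-Cartier, and it passes through $x$. So $A_{X,B^+}(E)<A_{X,B}(E)\leq1$. By Theorem \ref{local} for $(X,B^+)$, the ideals in question generate a distributive lattice, and this lattice contains $\fa_\mu(E)$. On such a lattice the map $\fa\mapsto\fa+\fa_\mu(E)$ preserves sums and intersections. Hence the images of the ideals generate a distributive lattice of subspaces of the finite dimensional space $\Co_{X,x}/\fa_\mu(E)$. Every finite set of them is therefore split, and Lemma \ref{finite} finishes the proof.
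\end{proof}

\end{document}
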